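\documentclass[prl,nofootinbib,twocolumn]{revtex4}
\def\mysection#1{\smallskip\noindent{\bf #1.} }
\usepackage{amssymb,amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\begin{document}

\title{$N_2$ leptogenesis through the helicity of $N_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a preexisting lepton asymmetry can outlive the lightest
singlet neutrino $N_1$ even if it is stored entirely in flavors that
$N_1$ washes out strongly. While $N_1$ is relativistic it acquires a
helicity asymmetry, and passes part of it on to any weakly coupled
flavor. Using kinetic equations that resolve momentum and helicity and
include spectator processes, we prove that the surviving fraction
falls as $K^{-1/3}$ with the decay parameter $K=\tilde m_1/m_*$, and
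we obtain its coefficient in closed form. The usual flavored equations
make this fraction exponentially small. The best previous result,
which includes flavor coupling, is of order $1/K$ and has the opposite
sign. The new term has the sign of the initial asymmetry for every
spectator matrix, and no flavor structure allows a transfer of larger
order.
\end{abstract}

\maketitle

\mysection{Introduction}
The singlet neutrinos of the see-saw mechanism can both create and
destroy a lepton asymmetry. Their decays may be the origin of the
baryon asymmetry of the Universe~\cite{FY}, but whatever the heavier
states $N_{2,3}$ produce must first get past the interactions of $N_1$.
How much of it does so determines which see-saw parameters are
constrained by leptogenesis.

Engelhard, Grossman, Nardi and Nir~\cite{EGNN}, following
Ref.~\cite{BCST}, showed that for $M_1\gtrsim10^9$~GeV a direction in
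flavor space escapes even a strongly coupled $N_1$. At lower $M_1$ all
three flavors are resolved and this protection is lost. They concluded
that the only survivor is then the asymmetry initially present in a
flavor to which $N_1$ couples weakly (see also Ref.~\cite{Vives}). An
asymmetry in the other flavors is erased exponentially. The
corresponding formula is still in use~\cite{DH26}.

Shindou and Yamashita~\cite{SY}, and Antusch, Di Bari, Jones and
King~\cite{ADJK}, improved on this conclusion. Spectator processes
couple the flavors, so that washing out a strong flavor induces an
asymmetry in a weak one. The induced fraction is of order $1/K$. To our
knowledge this is the largest transfer during the $N_1$ era that has
been identified with equilibrated spectators. Flavor coupling has since
been applied to unified models~\cite{DK,DH25}.

All these analyses set the chemical potential of $N_1$ to zero. For
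$T\gg M_1$, however, the two helicity states of $N_1$ behave as
particle and antiparticle, and only mass effects violate the resulting
generalized lepton number. This was pointed out for leptogenesis by
Bento and Santos~\cite{BS}. It is built into modern rate
equations~\cite{GL,Laine}, and has been applied to unflavored $N_1$
leptogenesis~\cite{GKT}. Weakly coupled flavors are also known to act
as reservoirs in leptogenesis from oscillations~\cite{HLRS}, as are
slow spectator fields in leptogenesis from decays~\cite{GS}.

Here we work out what the helicity of $N_1$ does to a preexisting
asymmetry. We first isolate its effect exactly, and bound it for
arbitrary couplings. We then compute it for one weak and two strong
flavors. The result, Eq.~(\ref{eq:main}), exceeds the flavor coupling
term by a factor of order $K^{2/3}$ and reverses its sign. It requires
no new fields or interactions.

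\mysection{Notations}
Let $\lambda_{\alpha i}$ be the Yukawa coupling of $N_\alpha$ to the
lepton doublet of flavor $i=e,\mu,\tau$. The decay parameters of $N_1$
are
\beq
K_i=\frac{|\lambda_{1i}|^2\langle H\rangle^2}{M_1m_*},\qquad
K=\sum_iK_i=\frac{\tilde m_1}{m_*},
\eeq
with $m_*\simeq10^{-3}$~eV. We take all $K_i>0$ and write
$\hat K={\rm diag}(K_i)$ and ${\bf 1}=(1,1,1)^T$. A prime denotes
$d/dz$, with $z=M_1/T$. Densities are measured in units of $T^3/6$,
and chemical potentials in units of $T$.

We denote by $x_i$ the density of $L_i-B/3$, so that
$\cL=\sum_ix_i$ is that of $L-B$. The potentials that drive the $N_1$
reactions are $y_i=\mu_{\ell_i}+\mu_H$. Spectator processes impose
\beq
y=Cx .
\eeq
Since $y_i$ is conjugate to $x_i$, the matrix $C$ is a diagonal block
of an inverse susceptibility matrix. It is therefore symmetric and
positive definite.

Singlets of momentum $qT$ have the equilibrium occupation
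$f=(e^E+1)^{-1}$, where $E=\sqrt{q^2+z^2}$. If their two helicities
have chemical potentials $\pm\nu(q,z)$, the helicity asymmetry per unit
$q$ is
\beq
h=\chi\nu,\qquad \chi(q,z)=\frac{6}{\pi^2}\,q^2f(1-f).
\eeq
We will use
\beq\label{eq:chi}
\int dq\,\chi(q,0)=1,\qquad 0\le-\chi'\le\chi ,
\eeq
where the second relation follows from $-\chi'/\chi=(1-2f)z/E$.

\mysection{The framework}
We take $M_2\gg M_1$, so that the heavier singlets only fix the initial
value $x(0)$, and we set $h(q,0)=0$. The asymmetry from $CP$ violation
in $N_1$ decays is additive and is left out. Linearized about a thermal
$N_1$ population, the kinetic equations are~\cite{GL,Laine}
\begin{align}
x_i'&=-K_i\int dq\,\big[a\,(y_i-\nu)+b\,(y_i+\nu)\big],\label{eq:x}\\
h'&=\sum_iK_i\big[a\,(y_i-\nu)-b\,(y_i+\nu)\big].\label{eq:h}
\end{align}
The flavor blind rate $a(q,z)\ge0$ conserves the generalized lepton
number $Q=\cL+\int dq\,h$, and the rate $b(q,z)\ge0$ violates it:
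\beq\label{eq:Q}
Q'=-2\sum_iK_i\int dq\,b\,(y_i+\nu).
\eeq
Momentum averaging for a single flavor gives the $CP$-odd fluid
equations of Ref.~\cite{GKT}. Our proofs also cover averaged
equations, with $\int dq$ replaced by a single term.

It is convenient to define
\beq
w=\int dq\,(a+b),\qquad J=\int dq\,(a-b)\,\nu ,
\eeq
so that $x_i'=-K_i(wy_i-J)$. The treatments of Refs.~\cite{SY,ADJK}
amount to dropping $J$, which gives
\beq\label{eq:std}
\cL_{\rm std}={\bf 1}^Te^{-W\hat KC}x(0),\qquad W=\int_0^\infty dz\,w .
\eeq
For inverse decays with Maxwell--Boltzmann statistics, $a=b$ and
$W=9/\pi$.

We do not need the detailed form of the rates. We assume only the
following properties. Here and below, $c$ stands for positive constants
that do not depend on the $K_i$ and may differ between occurrences.

{\it (i)} The rates are continuous in $z$, with $w>0$ and $W<\infty$.

{\it (ii)} For $z\to0$,
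\beq\label{eq:a0b0}
\int dq\,a\to a_0>0,\qquad \frac1{z^2}\int dq\,b\to b_0>0 .
\eeq
For $z\le1$, $b\le z^2\beta(q)$ with $\beta$ integrable.

{\it (iii)} On each bounded interval of $z$, $a\ge c\chi/(1+q)$ and
$a+b\le c\,e^{-q/2}$.

{\it (iv)} $\int dq\,\min(a,b)\ge c\,w\min(z^2,1)$ for all $z$.

Condition {\it (ii)} expresses that scatterings persist for a massless
$N_1$, while the violation of $Q$ costs a factor $M_1^2/T^2$. Condition
{\it (iii)} allows for time dilation and for the thermal tail of the
momentum distribution. Condition {\it (iv)} adds that a slow $N_1$
decays through both channels at comparable rates. Nothing is assumed
about the sign of $a-b$.

As in Refs.~\cite{SY,ADJK}, we keep $C$ constant during the $N_1$ era.
We also assume that the flavors stay resolved, which requires the muon
Yukawa interactions to be faster than those of $N_1$~\cite{BDR}, and
that the washout ends before the sphalerons decouple.

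\mysection{Arbitrary $\boldsymbol{K_{e,\mu,\tau}}$}
Equation~(\ref{eq:std}) is evaluated by diagonalizing the washout
matrix~\cite{ADJK}. The same step simplifies the full system. Let
$\omega_k>0$ and $u_k$, $k=0,1,2$, be the eigenvalues and orthonormal
eigenvectors of
\beq
\cM=\hat K^{1/2}C\hat K^{1/2} .
\eeq
With $n=\hat K^{1/2}{\bf 1}$ and $v=\hat K^{-1/2}x$, define
\beq
G_k=(u_k\cdot n)^2,\qquad \cL_k=(u_k\cdot n)(u_k\cdot v).
\eeq
Completeness of the $u_k$ gives
\beq\label{eq:sums}
\sum_k\cL_k=\cL,\quad \sum_kG_k=K,\quad
\sum_k\frac{G_k}{\omega_k}={\bf 1}^TC^{-1}{\bf 1}.
\eeq

{\bf Theorem 1.} {\it For all couplings, the final asymmetry is
\beq\label{eq:exact}
\cL(\infty)=\cL_{\rm std}
+\sum_kG_k\int_0^\infty dz\,J(z)\,e^{-\omega_k\int_z^\infty w}.
\eeq
For fixed $x(0)$, $K\ge1$ and $0<Z\le1$,
\beq\label{eq:Jbound}
\int_Z^\infty dz\,|J|\le\frac{c}{KZ^2},\qquad
\int_0^\infty dz\,|J|\le\frac{c}{K^{1/3}} ,
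\eeq
uniformly in the flavor structure.}

{\it Proof.} Equation~(\ref{eq:x}) reads $v'=-w\cM v+Jn$. Also,
$\sum_iK_iy_i=n\cdot\cM v=\sum_k\omega_k\cL_k$. Hence
\begin{align}
\cL_k'&=-\omega_kw\,\cL_k+G_kJ,\label{eq:Lk}\\
h'&=(a-b)\sum_k\omega_k\cL_k-K(a+b)\,\nu .\label{eq:hk}
\end{align}
Integrating Eq.~(\ref{eq:Lk}) and summing over $k$ gives
Eq.~(\ref{eq:exact}).

For the bounds, introduce
\begin{align}
F&=\sum_k\omega_k|\cL_k|, & \cH&=\int dq\,|h|,\nonumber\\
\delta&=\int dq\,|a-b|, & I&=\int dq\,(a+b)|\nu| .
\end{align}
Note that $|J|\le I$ and $\delta\le w$. From
Eqs.~(\ref{eq:Lk}) and (\ref{eq:hk}), for almost all $z$,
\beq\label{eq:ineq}
|\cL_k|'\le-\omega_kw|\cL_k|+G_kI,\qquad \cH'\le\delta F-KI .
\eeq
The sum $V=\cH+\sum_k|\cL_k|$ therefore obeys
\beq\label{eq:V}
V'\le-(w-\delta)F\le0 .
\eeq
By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:sums}), its initial
value is bounded independently of the couplings:
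\beq
V(0)^2\le({\bf 1}^TC^{-1}{\bf 1})\;x(0)^TCx(0).
\eeq

Since $w-\delta=2\int dq\min(a,b)$, condition {\it (iv)} gives
$\delta\le cZ^{-2}(w-\delta)$ for $z\ge Z$. Equation~(\ref{eq:V}) gives
$\int_0^\infty dz\,(w-\delta)F\le V(0)$. Integrating the inequality for
$\cH$, we find
\beq
K\int_Z^\infty dz\,I\le\cH(Z)+\int_Z^\infty dz\,\delta F\le\frac c{Z^2},
\eeq
which is the first bound. For $z\le Z$ we use $\cH(0)=0$ and
$F\le K\|C\|V(0)$ to get
\beq
K\int_0^Zdz\,I\le\int_0^Zdz\,wF\le cKZ .
\eeq
Adding the two estimates at $Z=K^{-1/3}$ gives the second bound.
$\square$

By Eq.~(\ref{eq:sums}), $G_k\le c\,\omega_k$. Thus any mode that is not
strongly washed out, $\omega_k=O(1)$, receives at most $O(K^{-1/3})$
from the helicity of $N_1$. We now show that this order is attained.

\mysection{$\boldsymbol{K_e\lesssim1\ll K_{\mu,\tau}}$}
We call the weak flavor $e$, although the argument holds for any of the
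three. With $j=\mu,\tau$, we set
\beq\label{eq:regime}
K_e=\kappa,\qquad K_j=p_j(K-\kappa),\qquad x_e(0)=0,
\eeq
where the $p_j>0$ are fixed and add up to one. The initial asymmetry
$\cL(0)\ne0$ lies entirely in the strong flavors. A nonzero $x_e(0)$,
which flavor coupling may generate during $N_2$ decays~\cite{ADJK},
would contribute additively.

The spectators enter through three numbers. Let $C_s$ be the $\mu\tau$
block of $C$, and let $r=C_s^{-1}(C_{e\mu},C_{e\tau})^T$. We define
\begin{gather}
\rho=r_\mu+r_\tau,\qquad \tilde C=C_{ee}-\sum_jC_{ej}r_j,\nonumber\\
\chi_t=1+\sum_{j,j'}(C_s^{-1})_{jj'} .
\end{gather}
Here $\chi_t$ is the joint susceptibility of the strong flavors and of
the helicity of $N_1$.

The physical picture is as follows. At $z\sim1/K$, scatterings share
the asymmetry among $\mu$, $\tau$ and the helicity of $N_1$. They
cannot destroy it. That takes the rate $b\propto z^2$, and happens only
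around
\beq
z_*=\left(\frac{3\chi_t}{4b_0K}\right)^{1/3}.
\eeq
Until then the polarized $N_1$ population feeds the weak flavor at a
constant rate of order $\kappa a_0$, so the charge delivered is of
order $\kappa a_0z_*$. In Eq.~(\ref{eq:std}), by contrast, one function
$w$ controls both transfer and washout, and only the ratio $\kappa/K$
can appear.

{\bf Theorem 2.} {\it Let $K\to\infty$ in Eq.~(\ref{eq:regime}), with
$\kappa$ bounded above and not smaller than a fixed power of $1/K$.
Then
\beq\label{eq:main}
\frac{\cL(\infty)}{\cL(0)}
=\frac{\kappa\,e^{-\kappa\tilde CW}}{K^{1/3}}\,\big[c_*+o(1)\big],
\eeq
where
\beq\label{eq:cstar}
c_*=(1-\rho)^2\,\Gamma\!\left(\tfrac43\right)a_0
\left(\frac{3}{4b_0\chi_t^2}\right)^{1/3}.
\eeq
In the same limit, Eq.~(\ref{eq:std}) gives
\beq\label{eq:old}
\cL_{\rm std}=-\kappa e^{-\kappa\tilde CW}
\Big[(1-\rho)\sum_j\frac{r_jx_j(0)}{K_j}+o(K^{-1})\Big].
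\eeq}

Equation~(\ref{eq:old}) is the known flavor coupling
term~\cite{SY,ADJK}. Equation~(\ref{eq:main}) is our main result.

{\it Proof.} We write $\varepsilon=K^{-1/3}$ and proceed in four steps.

{\it (a) The modes.} Block inversion gives $(C^{-1})_{ee}=1/\tilde C$
and $(C^{-1})_{je}=-r_j/\tilde C$. Since
$\cM^{-1}=\hat K^{-1/2}C^{-1}\hat K^{-1/2}$,
\beq
\kappa\cM^{-1}={\rm diag}(1/\tilde C,0,0)+O\big(\sqrt{\kappa/K}\big).
\eeq
So there is one slow mode, with $\omega_0=\kappa\tilde C[1+o(1)]$ and
$u_{0e}\to1$. The $\mu\tau$ block of $\cM^{-1}$ is $O(1/K)$, and
eigenvalue interlacing gives $\omega_{1,2}\ge cK$. The $j$th row of
$u_0=\omega_0\cM^{-1}u_0$ yields
$u_{0j}=\sqrt{\kappa/K_j}\,[-r_j+o(1)]$. Therefore
\begin{align}
G_0&=\kappa\big[(1-\rho)^2+o(1)\big],\label{eq:G0}\\
\cL_0(0)&=-\kappa\Big[(1-\rho)\sum_j\frac{r_jx_j(0)}{K_j}+o(K^{-1})\Big].
\label{eq:L00}
\end{align}
Without $J$ the fast modes decay to $O(e^{-cK})$, and
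Eq.~(\ref{eq:old}) follows.

{\it (b) Sharing of the asymmetry.} Consider the free energy
$\cF=\frac12x^TCx+\frac12\int dq\,\chi\nu^2$.
Equations~(\ref{eq:chi})--(\ref{eq:h}) give
\beq
\cF'=-D-\tfrac12\int dq\,\chi'\nu^2\le-D+\cF,
\eeq
with
\beq
D=\sum_iK_i\int dq\,\big[a(y_i-\nu)^2+b(y_i+\nu)^2\big].
\eeq
Hence, for $z\le1$, all $|y_i|$ are below a constant $Y$, and
$\int_0^1dz\,D\le c$. Equations~(\ref{eq:chi}) and (\ref{eq:h}) then
imply
\beq
|\nu|'\le\frac{K(a+b)}{\chi}\,(Y-|\nu|)+|\nu| ,
\eeq
so that $|\nu|\le Ye^z$ for every $q$.

Now set $z=\varepsilon s$ and fix $S>0$. The bound on $D$ gives, for
$j=\mu,\tau$,
\beq
\int_0^Sds\int dq\,a\,(y_j-\nu)^2\le\frac{c}{K_j\varepsilon}\to0 .
\eeq
By {\it (iii)} and Eq.~(\ref{eq:chi}), $a\ge c\chi(q,0)/(1+q)$ in this
range. Thus $\nu-y_j$ tends to zero in measure on bounded sets of
$(s,q)$. It is also uniformly bounded, so
\beq\label{eq:mix}
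\int_0^Sds\int dq\,\varphi(q)\,|\nu-y_j|\to0
\eeq
for every integrable $\varphi\ge0$. We apply this with
$\varphi=\chi(q,0)$, $e^{-q/2}$ and $\beta$.

Let $\bar y=\sum_jp_jy_j$, and let $\simeq$ denote equality up to terms
that tend to zero in $L^1(0,S)$. Equation~(\ref{eq:mix}) gives
\beq\label{eq:equil}
y_\mu\simeq y_\tau\simeq\bar y,\qquad
\int dq\,h\simeq\bar y,\qquad J\simeq a_0\bar y .
\eeq
Since $x_e'$ is bounded and $x_e(0)=0$, we have $x_e=O(\varepsilon)$.
The strong components of $y=Cx$ read
$x_j=\sum_{j'}(C_s^{-1})_{jj'}y_{j'}-r_jx_e$. It follows that
$Q\simeq\chi_t\bar y$.

{\it (c) The transfer.} By {\it (ii)},
$\varepsilon K\int dq\,b\to b_0s^2$ and
$\varepsilon Kb\le s^2\beta$. Equations~(\ref{eq:Q}) and
(\ref{eq:mix}) therefore give
\beq
\frac{dQ}{ds}\simeq-4b_0s^2\bar y\simeq-\frac{4b_0s^2}{\chi_t}\,Q .
\eeq
Since $Q(0)=\cL(0)$, an integrating factor shows that
\beq
Q\to\cL(0)\,e^{-4b_0s^3/3\chi_t}
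\eeq
uniformly on $[0,S]$. With Eq.~(\ref{eq:equil}),
\beq\label{eq:head}
\frac1\varepsilon\int_0^{\varepsilon S}dz\,J\to
\frac{a_0\cL(0)}{\chi_t}\int_0^Sds\,e^{-4b_0s^3/3\chi_t}.
\eeq
By Eq.~(\ref{eq:Jbound}), all later times together contribute at most
$c/S^2$ to $\varepsilon^{-1}\int dz\,|J|$.

The factor $e^{-\omega_0\int_z^\infty w}$ never exceeds one, and for
$z\le\varepsilon S$ it equals $e^{-\kappa\tilde CW}[1+o(1)]$. We
integrate Eq.~(\ref{eq:Lk}) for $k=0$, use
Eqs.~(\ref{eq:G0}) and (\ref{eq:L00}), and let first $K$ and then $S$
go to infinity. As $\int_0^\infty ds\,e^{-s^3}=\Gamma(\frac43)$, the
result is
\beq\label{eq:slow}
\cL_0(\infty)=\cL(0)\,\kappa\varepsilon\,e^{-\kappa\tilde CW}
\big[c_*+o(1)\big].
\eeq

{\it (d) The fast modes.} It remains to show that
$\cL_{1,2}(\infty)=o(\kappa\varepsilon)$. This needs an argument,
because they are refilled both by the slow mode and by long-lived
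singlets of large momentum.

By Eqs.~(\ref{eq:Jbound}), (\ref{eq:G0}) and (\ref{eq:L00}),
$|\cL_0|\le c\kappa\varepsilon$ at all times. By {\it (iv)}, there is a
$\xi<1$ such that $\delta\le\xi w$ for $z\ge\frac12$. Choose
$\theta>1$ with $\theta\xi<1$, and define
\beq
U=|\cL_1|+|\cL_2|+\theta\cH\le\theta V(0).
\eeq
For $z\ge\frac12$, Eq.~(\ref{eq:ineq}) gives
\beq\label{eq:U}
U'\le-(1-\theta\xi)\,w\sum_{k=1,2}\omega_k|\cL_k|
-(\theta-1)KI+c\kappa\varepsilon w .
\eeq

Fix $Z\ge1$ and consider the interval $[Z-\frac12,Z]$. There $w$ is
bounded above and below, and {\it (iii)} gives
\beq
I\ge cK^{-1/4}\int_{q<K^{1/4}}dq\,|h| .
\eeq
Equation~(\ref{eq:hk}), with $F\le cK$ and {\it (iii)}, gives
$|h|\le cKe^{-q/2}$. The contribution of $q>K^{1/4}$ to $\cH$ is thus
smaller than any power of $1/K$. On this interval, then,
\beq
U'\le-cK^{3/4}U+c\kappa\varepsilon ,
\eeq
and so $U(Z)=o(\kappa\varepsilon)$. For $z\ge Z$ we drop the negative
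terms in Eq.~(\ref{eq:U}) and obtain
\beq
\limsup_{K\to\infty}
\frac{|\cL_1(\infty)|+|\cL_2(\infty)|}{\kappa\varepsilon}
\le c\int_Z^\infty dz\,w .
\eeq
This last constant comes from Eq.~(\ref{eq:U}) and does not depend on
$Z$. Letting $Z\to\infty$ and adding Eq.~(\ref{eq:slow}) completes the
proof. $\square$

The coefficient $c_*$ depends neither on the $p_j$ nor on how the
initial asymmetry is divided between the strong flavors. Of the
momentum dependent rates, only the three numbers $a_0$, $b_0$ and $W$
enter Eq.~(\ref{eq:main}). Moreover $c_*>0$ unless $\rho=1$, so the
surviving asymmetry keeps its sign.

To compare the two terms, consider $T\lesssim10^5$~GeV, where all
Standard Model reactions are in equilibrium. The usual chemical
equilibrium conditions give $C_{ii'}=(237\,\delta_{ii'}+20)/711$, and
hence
\beq
r_j=\frac{20}{277},\qquad \tilde C=\frac{99}{277},\qquad
\chi_t=\frac{1699}{277}.
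\eeq
Since $r_j>0$ and $\rho<1$, Eq.~(\ref{eq:old}) reverses the sign of an
asymmetry stored in either strong flavor.

For orientation we take thermal averages of $(1-f)\times$rate of about
$0.007\,|\lambda|^2T$ for the conserving channel and
$0.025\,z^2|\lambda|^2T$ for the violating one, based on the rates used
in Ref.~\cite{HLRS}. The conversion factor to our normalization is
$8\pi\times9\zeta(3)/\pi^2$, which gives $a_0\approx0.2$ and
$b_0\approx0.7$. These values are indicative, and the theorems do not
depend on them. For $K_\mu=K_\tau$ we find
\beq\label{eq:numbers}
\frac{\cL(\infty)}{\cL(0)}\approx
\frac{0.04\,\kappa e^{-\kappa\tilde CW}}{K^{1/3}},\qquad
\frac{\cL_{\rm std}}{\cL(0)}\approx
-\frac{0.12\,\kappa e^{-\kappa\tilde CW}}{K}.
\eeq
The contrast is sharper when the electron Yukawa interaction is the
only slow one. In that case $C_{e\mu}=C_{e\tau}=0$~\cite{DKMSY}, and
$\cL_{\rm std}$ is exponentially small even with flavor coupling.
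Equation~(\ref{eq:main}) still holds, with $\rho=0$, $\tilde C=6/13$,
$\chi_t=89/15$ and $c_*\approx0.06$.

We have not proved a rate of convergence in Eq.~(\ref{eq:main}). We
expect it to be accurate when $Ka_0z_*\gg1$ and $b_0z_*^2\ll a_0$,
which for the above values means $K\gg50$. For smaller $K$ one should
use the exact Eq.~(\ref{eq:exact}).

\mysection{$\boldsymbol{|m_{ee}|\lesssim m_*}$}
The situation of Eq.~(\ref{eq:regime}) arises if the electron doublet
couples only to the lightest singlet, $\lambda_{2e}=\lambda_{3e}=0$.
The interactions of $N_{2,3}$ then conserve $L_e-B/3$, so $x_e(0)=0$.
The first row of the light neutrino mass matrix is
$m_{ei}=-\langle H\rangle^2\lambda_{1e}\lambda_{1i}/M_1$. Therefore
\beq
K_i=\frac{|m_{ei}|^2}{m_*|m_{ee}|},\qquad
\kappa=\frac{|m_{ee}|}{m_*},\qquad
\kappa K=\frac{m_\beta^2}{m_*^2},
\eeq
where $m_\beta^2=\sum_i|m_{ei}|^2$. The same expression for $K_i$ is
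familiar from $SO(10)$-inspired models~\cite{DMR}.

For normal ordering, $m_{ee}$ can be arbitrarily small while
$m_\beta\approx10$~meV. Then $\kappa\to0$ and $K\propto1/\kappa$, a
limit covered by Theorem~2. The surviving fraction scales as
$|m_{ee}|^{4/3}$, whereas flavor coupling alone gives $|m_{ee}|^2$.

As an example, $|m_{ee}|\approx0.1$~meV corresponds to
$\kappa\approx0.1$ and $K\approx10^3$. Such a large $K$ implies a
cancellation at the level of a few percent in the $\mu\tau$ block of
the mass matrix. Here $z_*\approx0.2$, and Eq.~(\ref{eq:numbers})
applies for $M_1$ between a few TeV and about $10$~TeV. It gives a
surviving fraction of about $+4\times10^{-4}$ in place of
$-1\times10^{-5}$. The asymmetry required from $N_2$ decays is thus
about thirty times smaller, and of the opposite sign, than the
existing formulas indicate.

\mysection{Conclusions}
A strongly coupled $N_1$ redistributes a preexisting asymmetry among
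the flavors before it erases it. In the three-flavor regime it is
therefore enough that a weakly coupled flavor exists. That flavor need
not carry any of the initial asymmetry, and no spectator process is
needed to fill it. The surviving fraction is given by
Eq.~(\ref{eq:main}). It improves the exponential suppression of
Ref.~\cite{EGNN} and the $1/K$ suppression of Refs.~\cite{SY,ADJK} to
$K^{-1/3}$, and Theorem~1 shows that the helicity channel cannot
deliver more to a weakly washed-out mode.

These statements are proved for Eqs.~(\ref{eq:x}) and (\ref{eq:h})
under conditions {\it (i)}--{\it (iv)}. Two effects lie outside this
framework. One is the partial equilibration of Standard Model reactions
during the $N_1$ era~\cite{GS}. The other is a vanishing initial $N_1$
abundance. It relaxes at $z\sim1/K$ through reactions that conserve
$Q$, so we expect, but have not proved, that it leaves the leading term
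unchanged. Whenever a prediction of $N_2$ leptogenesis relies on flavor
transfer during a strong $N_1$ washout, the helicity of $N_1$ has to be
included to obtain both its size and its sign.

\end{document}
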